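\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\newcommand{\sE}{\mathscr E}\newcommand{\sG}{\mathscr G}
\newcommand{\sM}{\mathscr M}\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}\newcommand{\sT}{\mathscr T}
\newcommand{\sW}{\mathscr W}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\talpha}{\widetilde\alpha}
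\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lct}{lct}\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Minimal exponents and Hodge sheaves underlying projective families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kov\'acs and Taji attached to a flat projective family $X\to B$ a system of Hodge sheaves without poles, whose discrepancy from the Deligne extension is at most $\dim X$. We construct such a system of weight $w$ with discrepancy at most $\max\{0,\fl{w+2-2\alpha}\}$, where $\alpha$ is the minimal exponent of the singular fiber. As an application, we show that Viehweg hyperbolicity and the Arakelov inequality hold with a fractional boundary: in a family of $n$-folds a singular fiber counts with coefficient $\min\{1,(n+2-2\alpha)/n\}$. For Lefschetz degenerations this is $1/n$. The discrepancy bound in weight $n$ and the Arakelov inequality are attained for every $n$ and every half-integer $\alpha$ between $1$ and $(n+1)/2$.
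\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

By the work of Griffiths, Deligne and Schmid, the cohomology of a projective family $f:X\to B$ gives rise to a system of Hodge bundles $(\sE^0,\theta^0)$ whose Higgs field has logarithmic poles along the divisorial part $D_f$ of the discriminant. Kov\'acs and Taji \cite[Theorems 1.1 and 1.2]{KT21} showed that there is also a system \emph{without} poles, whose first term in middle weight is $(f_*\omega_{X/B})^{**}$ when $X$ has rational singularities. It is contained in $\sE^0(a\cdot D_f)$ for an integer $a\le\dim X$, called the \emph{discrepancy}, which they propose as a measure of how singular the family is.

Our first goal is to make this relation between discrepancy and singularities precise. Throughout, a \emph{family} is a projective surjective morphism $f:X\to B$ of complex varieties, with $B$ smooth, whose general fiber is smooth and connected of dimension $n\ge1$. We write $x_+=\max\{x,0\}$.

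\begin{definition}\label{def:alpha}
A family is \emph{admissible} if, for each component $P$ of $D_f$ and general $b\in P$, one of the following holds.
\begin{enumerate}
\item[(S)] $X$ is smooth over the generic point of $P$. We then let $\alpha_P$ be Saito's minimal exponent $\talpha(X_b)$.
\item[(DB)] $X_b$ is a local complete intersection with Du~Bois singularities. We then let $\alpha_P=k+1$, where $k$ is maximal such that $X_b$ is $k$-Du~Bois.
\end{enumerate}
If both hold, we use (S).
\end{definition}

Any family with smooth total space is admissible, however bad its fibers are. One always has $0<\alpha_P\le(n+1)/2$. The upper bound is attained by \emph{Lefschetz degenerations}, where $X$ is smooth and $X_b$ has only ordinary double points.

\begin{theorem}\label{thm:system}
Let $f:X\to B$ be an admissible family and $0\le w\le n$. There is a system of reflexive Hodge sheaves $(\overline\sE=\bigoplus_{i=0}^w\overline\sE_i,\overline\theta)$, with $\overline\theta:\overline\sE_i\to\Omega^1_B\otimes\overline\sE_{i+1}$, such that
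\[
\sE^0\subseteq\overline\sE\subseteq\sE^0\Big(\sum_P e_P\,P\Big),\qquad e_P=\fl{w+2-2\alpha_P}_+,
\]
compatibly with the Higgs fields. If $w=n$ and $X$ has rational singularities, then $\overline\sE_0=(f_*\omega_{X/B})^{**}$. The system depends functorially on the variation of Hodge structure of weight $w$, and its formation commutes with restriction to open subsets of $B$.
\end{theorem}

Here $\sE^0$ comes from the Deligne extension with residues in $[0,1)$, extended reflexively over the singular points of $D_f$. For an arbitrary flat family one applies the theorem to a resolution. This gives a discrepancy of at most $w+1$, independently of $\dim B$. For Lefschetz degenerations the discrepancy is at most $1$ in every dimension.

\subsection{Hyperbolicity with a fractional boundary}
Viehweg's conjecture, now a theorem \cite{VZ02,CP19,PS17}, says that $K_B+D_f$ is big if $f$ has maximal variation and its general fiber has a good minimal model. As stressed in \cite{KT21}, even Lefschetz degenerations cannot be dropped from $D_f$. We show that they may be counted with coefficient $1/n$. Put
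\[
\Delta_f=\sum_P\delta_P\,P,\qquad \delta_P=\min\Big\{1,\ \frac{n+2-2\alpha_P}{n}\Big\}.
\]

\begin{theorem}\label{thm:viehweg}
Let $f:X\to B$ be an admissible family of maximal variation over a projective base. If the geometric generic fiber has a good minimal model, then $K_B+\Delta_f$ is big.
\end{theorem}

This is a consequence of an Arakelov inequality. To each nonzero space $W$ of $m$-canonical forms on the generic fiber we attach in \S\ref{ss:lambda} a $\bQ$-divisor class $\lambda(W)$, its normalized determinant after semistable reduction. If the fibers are Gorenstein and Du~Bois, and $W$ is the generic fiber of a saturated subsheaf $\sW\subseteq f_*\omega^m_{X/B}$ of rank $r$, then simply $\lambda(W)=c_1(\sW)/(mr)$.

\begin{theorem}\label{thm:arakelov}
Let $f:X\to B$ be an admissible family over a projective base. Let $\Delta\ge\Delta_f$ be a $\bQ$-divisor with snc support and coefficients at most $1$. If $K_B+\Delta$ is pseudo-effective, or if $\lambda(W)$ is big, then
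\[
\tfrac n2\,(K_B+\Delta)-\lambda(W)\quad\text{is pseudo-effective.}
\]
\end{theorem}

We also obtain the following strengthening of \cite[Theorem 1.4]{KT21}.

\begin{theorem}\label{thm:criterion}
Let $f:X\to B$ be a flat morphism of projective varieties, with $B$ smooth, whose fibers are connected of dimension $n\ge1$, Gorenstein and Du~Bois. Assume that the generic fiber has rational singularities. Let $\widetilde X\to X$ be projective and birational, such that $\widetilde f:\widetilde X\to B$ is admissible, for instance any resolution. Write $D_{\widetilde f}=D+D'$ with $D,D'$ reduced, and let $r_m$ be the rank of $f_*\omega^m_{X/B}$. If
\[
c_1(f_*\omega^m_{X/B})-mr_m\sum_{P\subseteq D}\min\Big\{\frac n2,\ \frac n2+1-\alpha_P\Big\}P
\]
is big, then $K_B+\sum_{P\subseteq D'}\delta_PP$ is big. Here $\alpha_P$ and $\delta_P$ are computed for $\widetilde f$.
\end{theorem}

In \cite{KT21} the coefficient in the hypothesis is $\dim X$, and the conclusion is that $K_B+D'$ is big. For Lefschetz degenerations our coefficient is $1/2$.

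\subsection{Optimality and Lefschetz fibrations}

\begin{theorem}\label{thm:sharp}
For every $n\ge1$ and every $\alpha\in\{1,\frac32,\dots,\frac{n+1}2\}$ there is a family $f:X\to\bP^1$ of relative dimension $n$, with $X$ smooth and $\alpha_0=\alpha$, such that the following hold.
\begin{enumerate}
\item[(i)] For some $W$, with $m=1$, we have $\deg\lambda(W)=\frac n2\deg(K_{\bP^1}+\Delta_f)=1$.
\item[(ii)] If a system without poles $\overline\sE\subseteq\sE^0(a\cdot D_f)$ of weight $n$ contains $f_*\omega_{X/\bP^1}$, then $a\ge n+2-2\alpha$.
\end{enumerate}
\end{theorem}

Thus, for every $\alpha\in(\frac12,\frac{n+1}2]$, the integer $\fl{n+2-2\alpha}$ is the best possible bound for the discrepancy in weight $n$ among degenerations with $\alpha_P\ge\alpha$. Theorem~\ref{thm:arakelov} also gives lower bounds for the number of singular fibers which grow with the dimension.

\begin{corollary}\label{cor:count}
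Let $f:X\to\bP^1$ be a family of $n$-folds with $X$ smooth, only nondegenerate critical points, and $s$ singular fibers.
\begin{enumerate}
\item[(i)] If $\kappa(X)\ge0$, then $s\ge2n+4$.
\item[(ii)] If $f$ is not birationally isotrivial and its geometric generic fiber has a good minimal model, then $s\ge 2n+1$.
\end{enumerate}
Moreover, a Morse polynomial of degree $d>2N$ in $N\ge2$ variables, whose leading form defines a smooth projective hypersurface, has at least $N+1$ critical values. This last bound is sharp.
\end{corollary}

We do not know whether $\delta_P$ is optimal when $2\alpha_P$ is not an integer. When $X$ is singular our argument sees only the Du~Bois level of the fiber, and we do not know whether the fractional part of its minimal exponent can be used as well.

\subsection{Earlier work}
With reduced boundary, the Arakelov inequality with constant $n/2$ over curves is due to Viehweg and Zuo \cite{VZ06}. Versions over higher dimensional bases are in \cite{KT22,She26,Xu26}. In particular, for $K_B+D$ nef, Xu obtains the sharp constant $n/(d+1)$ for degrees with respect to $(K_B+D)^{d-1}$, where $d=\dim B$. We do not recover that statement. In these inequalities a singular fiber counts with coefficient at least one. The new point here is the coefficient $\delta_P$, which is less than one whenever $\alpha_P>1$. In a different direction, Park \cite{Par22} proves hyperbolicity for Whitney equisingular families. For $n=1$, Corollary~\ref{cor:count}(i) is due to Tan, Tu and Zamora \cite{TTZ05}. The bound of \cite{LTZ} for semistable families of $n$-folds is $2+4/n$.

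It is known that mild singularities do not disturb the outer Hodge pieces of a degeneration \cite{KL,FL24}, and Lemma~\ref{lem:key} is a twisted, fractional form of this principle. The integer $\fl{n+2-2\alpha}$ also occurs in \cite{JKSY}, as a bound for the Brian\c con--Skoda exponent. We use the description of the minimal exponent by Chen and Musta\c t\u a \cite{CM25}, the cyclic covers of \cite{VZ02}, the negativity theorem of \cite{Zuo00}, and the orbifold semipositivity theorem and continuity argument of \cite{CP19}. Standard monomials of the algebra generated by the Higgs field are used to estimate slopes in \cite{Xu26}.

\subsection{Poles of the iterated Kodaira--Spencer map}
Let $t$ be a local equation of $P$. Each application of $\theta_{\partial_t}$ may raise the pole order by one. Roughly speaking, we show that the last $\alpha_P-1$ applications create no pole, and by duality neither do the first $\alpha_P-1$. This leaves a total of $n+2-2\alpha_P=n\delta_P$. An individual step can have a pole of order greater than $\delta_P$, but on average the excess cancels, and this is enough for the determinant of a Higgs subsheaf generated by one element.

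\section{Preliminary definitions and notation}

\subsection{Singularities}
A reduced variety is \emph{$k$-Du~Bois} if $\Omega^p\to\underline\Omega^p$ is a quasi-isomorphism for all $p\le k$. For a singular hypersurface $Z$ in a smooth variety $X$ one has $\min\{\talpha(Z),1\}=\lct(X,Z)$ and $\talpha(Z)\le\frac12\dim X$. The minimal exponent of a sum of weighted homogeneous functions in disjoint sets of variables is the sum of their minimal exponents \cite{Sai94}. We need three further results.

\begin{fact}[{\cite[Theorem 1.1 and Corollary 1.3]{CM25}}]\label{fact:CM}
Let $Z$ be a reduced hypersurface in a smooth variety $X$, and let $\pi:Y\to X$ be a log resolution which is an isomorphism over $X\setminus Z$. Put $F=\pi^*Z$ and $E=F_{\rm red}$. If $a\in[0,1)\cap\bQ$ and $p+a<\talpha(Z)$, then $R^j\pi_*\Omega^p_Y(\log E)(\fl{aF})=0$ for $j>0$, and the singular locus of $Z$ has codimension at least $2p$ in $Z$.
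\end{fact}

\begin{fact}\label{fact:lci}
The singular locus of a $k$-Du~Bois local complete intersection has codimension at least $2k+1$ \cite[Theorem F and Corollary 9.26]{MP22}. If a Cartier divisor in a local complete intersection $X$ is $k$-Du~Bois and its complement is smooth, then $X$ is $k$-Du~Bois \cite[Theorem 1.2]{Che24}.
\end{fact}

\begin{fact}[{\cite[Theorem E]{KS16}}]\label{fact:KS}
Consider a flat projective morphism to a smooth variety, with Du~Bois fibers, whose generic fiber has rational singularities. Then the total space has rational singularities. In particular it is canonical if the fibers are Gorenstein.
\end{fact}

\subsection{Orders of Hodge classes}\label{ss:order}
Let $S$ be a smooth variety with function field $\bK$, and let $Z$ be smooth and projective over $\bK$. Put $H=\bigoplus_{p+q=w}H^q(Z,\Omega^p_{Z/\bK})$. Each derivation $\xi$ of $\bK$ over $\bC$ defines a Higgs operator $\theta_\xi$ on $H$, namely cup product with the Kodaira--Spencer class $\kappa(\xi)$ followed by contraction.

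Let $Q\subset S$ be a prime divisor. Extend $\ord_Q$ to a finite extension of $\bK$ over whose valuation ring $Z$ has a semistable model $Z'$. The cohomology of the sheaves of relative logarithmic forms of $Z'$ is a lattice. By \cite{Ste76} it is the associated graded of the Deligne extension. For $0\neq x\in H$, let $v_Q(x)\in\bQ$ be the largest value of $\ord_Q(c)$ such that $x/c$ lies in this lattice. It depends only on the variation of Hodge structure. The same definition applies to $\bigwedge^\rho H$, and $v_Q(x_1\wedge\dots\wedge x_\rho)\ge\sum v_Q(x_i)$.

We use Zuo's negativity theorem \cite{Zuo00} in the following form.

\begin{lemma}\label{lem:neg}
Assume that $S$ is projective. Let $G\subseteq H$ be a graded subspace of dimension $\rho$ which is stable under all $\theta_\xi$, and let $0\ne\eta\in\bigwedge^\rho G$. Then $-\sum_Qv_Q(\eta)\,Q$ is pseudo-effective.
\end{lemma}

\begin{proof}
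The operators $\theta_\xi$ are nilpotent on $G$, so they kill $\eta$. By Griffiths' curvature formula, the logarithm of the Hodge norm $\|\eta\|$ is plurisubharmonic on a dense Zariski open set. Near a general point of $Q=\{t=0\}$, the norm estimates of \cite{Sch73,CKS86} bound $\log\|\eta\|-v_Q(\eta)\log|t|$ from above by a multiple of $\log(-\log|t|)$. Hence this function extends plurisubharmonically across $Q$. Plurisubharmonic functions also extend across analytic subsets of codimension two. Thus $dd^c\log\|\eta\|-\sum v_Q(\eta)[Q]$ is a positive current on $S$.
\end{proof}

\subsection{Normalized determinants}\label{ss:lambda}
Let $f:X\to B$ be a family, let $K=\bC(B)$, and let $W\subseteq H^0(X_K,\omega^m_{X_K})$ be a subspace of dimension $r>0$. Choose a finite cover $\gamma:B'\to B$, with $B'$ normal, over which the generic fiber has a model $f':X'\to B'$ that is semistable in codimension one. Let $\sW\subseteq(f'_*\omega^m_{X'/B'})^{**}$ be the saturated subsheaf determined by $W$, and put
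\[
\lambda(W)=\frac{\gamma_*c_1(\sW)}{mr\deg\gamma}.
\]
For semistable families, pluricanonical direct images commute with finite base change in codimension one \cite[\S3]{Vie83}. Hence $\lambda(W)$ is independent of the choices, and $\gamma^*\lambda(W)=c_1(\sW)/(mr)$. We write $\lambda_m$ when $W$ is the whole space.

Over a prime divisor where the fibers of $f$ are Gorenstein and Du~Bois, $X\times_BB'$ is canonical by Fact~\ref{fact:KS}. There we have
\begin{equation}\label{eq:bc}
f'_*\omega^m_{X'/B'}=\gamma^*f_*\omega^m_{X/B}.
\end{equation}
This applies in particular when $\alpha_P\ge1$, since a log canonical hypersurface is Du~Bois.

\section{Lattices of twisted relative forms}\label{sec:lattices}

Fix an admissible family, a component $P$ of $D_f$, and put $\alpha=\alpha_P$. Shrink $B$ around the generic point of $P$ and choose \'etale coordinates $t,s_2,\dots,s_d$ with $P=\{t=0\}$. Let $\pi:Y\to X$ be a projective log resolution of $(X,f^*P)$ which is an isomorphism over $B\setminus P$. Put $F=\pi^*f^*P$ and $E=F_{\rm red}$. After shrinking again, $(Y,E)\to(B,P)$ is log smooth. We denote its locally free sheaves of relative logarithmic forms by $\Omega^p_{Y/B}(\log)$. Note that $\omega_{Y/B}=\Omega^n_{Y/B}(\log)(F-E)$.

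\begin{definition}
Let $R=\sO_{B,P}$, with fraction field $K$, and let $\sN$ be a line bundle on $X$. Put $H^{p,q}(\sN)=H^q(X_K,\Omega^p_{X_K}\otimes\sN)$. For $a\in\bQ$ let
\[
L^{p,q}_a(\sN)=\operatorname{im}\Big(H^q\big(Y_R,\Omega^p_{Y/B}(\log)(\fl{aF})\otimes\pi^*\sN\big)\to H^{p,q}(\sN)\Big).
\]
We write $L_{a^-}$ for $L_{a-\varepsilon}$ with $0<\varepsilon\ll1$. We write $\theta:H^{p,q}(\sN)\to H^{p-1,q+1}(\sN)$ for the operator defined by $\kappa(\partial_t)$.
\end{definition}

These lattices increase with $a$. They satisfy $L_{a+\varepsilon}=L_a$ for $0<\varepsilon\ll1$, and $tL_{a+1}=L_a$. The Kodaira--Spencer classes of $t\partial_t$ and of the $\partial_{s_i}$ extend to the relative logarithmic tangent bundle of $Y$. Therefore
\begin{equation}\label{eq:log}
\theta L_a\subseteq L_{a+1},\qquad\theta_{\partial_{s_i}}L_a\subseteq L_a .
\end{equation}

For trivial $\sN$ we have, as in \cite{Ste77},
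\begin{equation}\label{eq:intrinsic}
L_a^{p,q}(\sO_X)=\{x: v_P(x)\ge-a\}.
\end{equation}
Indeed, make the base change $\tau^M=t$ with $M$ sufficiently divisible, and take a toroidal semistable model $Y'\to Y$. The derived direct image of $\sO_{Y'}$ on $Y$ is $\bigoplus_{i=0}^{M-1}\tau^i\sO_Y(\fl{iF/M})$, and the relative logarithmic forms of $Y'$ are pulled back from $Y$. So the lattice of \S\ref{ss:order} is $\bigoplus_i\tau^iL_{i/M}$, which gives \eqref{eq:intrinsic}. In particular $L_0(\sO_X)$ is the stalk of $\sE^0$.

\begin{lemma}\label{lem:dual}
Let $p+q=w$. Assume that $w=n$, or that $w\le n$ and $\sN$ is trivial. There are perfect pairings $H^{p,q}(\sN)\times H^{q,p}(\sN^{-1})\to K$ for which $\theta$ is self-adjoint up to sign, and for which $L_a$ and $L_{(1-a)^-}$ are dual lattices.
\end{lemma}

\begin{proof}
Consider Serre duality between $H^{p,q}(\sN)$ and $H^{n-p,n-q}(\sN^{-1})$. Contraction is a derivation and there are no relative $(n+1)$-forms, so $\theta$ is self-adjoint up to sign. The Serre dual of $\Omega^p_{Y/B}(\log)(\fl{aF})$ is $\Omega^{n-p}_{Y/B}(\log)(F-E-\fl{aF})$, and
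\[
F-E-\fl{aF}=\fl{(1-a-\varepsilon)F}.
\]
Duality over the discrete valuation ring $R$ is perfect modulo torsion. This proves the lemma for $w=n$. For $w<n$, compose with the hard Lefschetz isomorphism $H^{q,p}\simeq H^{n-p,n-q}$. It comes from an isomorphism of variations of Hodge structure, so it commutes with $\theta$ and preserves the lattices by \eqref{eq:intrinsic}.
\end{proof}

The singularities of the fiber enter through the next lemma.

\begin{lemma}\label{lem:key}
If $0\le a<1$ and $p+a<\alpha$, then $\theta^jL^{p,q}_a(\sN)\subseteq L_0^{p-j,q+j}(\sN)$ for all $q$, all $j\ge0$ and all $\sN$.
\end{lemma}

\begin{proof}
The statement involves finitely many coherent direct images near the generic point of $P$. By generic base change it can be checked on a general curve on which $s_2,\dots,s_d$ are constant. So we may assume that $B$ is a curve, with singular fiber $X_0$.

Suppose first that we are in case (S) with $p=0$. Then $a<\lct(X,X_0)$, so local vanishing for multiplier ideals gives $R\pi_*\omega_Y(-\fl{aF})=\omega_X$. Dually $R\pi_*\sO_Y(\fl{aF})=\sO_X$. Hence $L_a^{0,q}=L_0^{0,q}$, which is all that is needed.

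In the remaining cases $X_0$ is a reduced local complete intersection. By Facts~\ref{fact:CM} and~\ref{fact:lci}, its singular locus $\Sigma$ has codimension greater than $p$ in $X_0$. We claim that the K\"ahler differentials $\Omega^i_{X/B}$ and $\Omega^i_{X_0}$ are torsion free for $i\le p$. Locally write $X$ as a complete intersection in a smooth $B$-scheme $A$, with conormal bundle $\mathscr C$. The complex of vector bundles
\[
0\to\Sym^i\mathscr C\to\dots\to\mathscr C\otimes\Omega^{i-1}_{A/B}|_X\to\Omega^i_{A/B}|_X
\]
has length $i$ and resolves $\Omega^i_{X/B}$ away from $\Sigma$. Since $X$ is Cohen--Macaulay and $\operatorname{codim}\Sigma>i$, the acyclicity lemma shows that it is a resolution everywhere, and $\Omega^i_{X/B}$ has positive depth along $\Sigma$. The same argument applies to $X_0$. This proves the claim. It follows that
\begin{equation}\label{eq:kahler}
0\to\Omega^{i-1}_{X/B}\xrightarrow{\ dt\wedge\ }\Omega^i_X\to\Omega^i_{X/B}\to0
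\end{equation}
is exact for $i\le p$.

In case (DB), $\alpha$ is an integer, so we may enlarge $a$ until $\fl{aF}=F-E$. We now show that in both cases, for $i\le p$,
\begin{equation}\label{eq:push}
R\pi_*\Omega^i_Y(\log E)(\fl{aF})=\Omega^i_X+\tfrac{dt}t\wedge\Omega_X^{i-1}.
\end{equation}
In case (S), the higher direct images vanish by Fact~\ref{fact:CM}. A section of the direct image has logarithmic poles along $X_0\setminus\Sigma$. So it has the form $\eta/t$, where $\eta\in\Omega^i_X$ restricts to zero on $X_0\setminus\Sigma$. As $\Omega^i_{X_0}$ is torsion free, $\eta\in t\Omega^i_X+dt\wedge\Omega_X^{i-1}$. The reverse inclusion is clear. In case (DB), use the distinguished triangle \cite{Ste85}
\[
R\pi_*\Omega^i_Y(\log E)(-E)\to\underline\Omega^i_X\to\underline\Omega^i_{X_0}\xrightarrow{+1}.
\]
By Fact~\ref{fact:lci}, its first term is the kernel $t\Omega^i_X+dt\wedge\Omega^{i-1}_X$ of the surjection $\Omega^i_X\to\Omega^i_{X_0}$. Dividing by $t$ gives \eqref{eq:push}.

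Next twist the sequences
\[
0\to\Omega^{i-1}_{Y/B}(\log)\xrightarrow{\ \frac{dt}t\wedge\ }\Omega^i_Y(\log E)\to\Omega^i_{Y/B}(\log)\to0
\]
by $\fl{aF}$. By \eqref{eq:push} and induction on $i\le p$, the sheaf $\Omega^i_{Y/B}(\log)(\fl{aF})$ has no higher direct images, and $\Omega^i_{X/B}$ surjects onto its direct image. This surjection is injective because $\Omega^i_{X/B}$ is torsion free.

Thus $L_a^{p,q}(\sN)$ is the image of $H^q(X_R,\Omega^p_{X/B}\otimes\sN)$. Up to sign, the connecting maps of \eqref{eq:kahler} lift $\theta$ to these groups. Finally, pull-back of forms maps $H^{q+j}(X_R,\Omega^{p-j}_{X/B}\otimes\sN)$ into $L_0$.
\end{proof}

\section{Systems of Hodge sheaves and their discrepancy}

We keep the notation of Section~\ref{sec:lattices} and put
\[
\overline L^{p,q}(\sN)=\sum_{j\ge0}\theta^jL^{p+j,q-j}_{1^-}(\sN).
\]

\begin{proposition}\label{prop:poles}
Let $p+q=w$. Assume that $w=n$, or that $w\le n$ and $\sN$ is trivial. Put $e=\fl{w+2-2\alpha}_+$. Then
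\[
\overline L^{p,q}(\sN)\subseteq L^{p,q}_{(q+1-\alpha)_+}(\sN)\qquad\text{and}\qquad\overline L^{p,q}(\sN)\subseteq L^{p,q}_{e}(\sN).
\]
\end{proposition}

\begin{proof}
Suppose that $q<\alpha$, and let $0\le a<\min\{1,\alpha-q\}$. By Lemma~\ref{lem:key}, $\theta^j$ maps $L_a^{q,p}(\sN^{-1})$ into $L_0^{q-j,p+j}(\sN^{-1})$. By Lemma~\ref{lem:dual}, it therefore maps $L_{1^-}^{p+j,q-j}(\sN)$ into $L^{p,q}_{(1-a)^-}(\sN)$. Letting $a$ increase to $\min\{1,\alpha-q\}$ gives the first inclusion. For $q\ge\alpha$ it follows by induction from \eqref{eq:log}, since $\overline L^{p,q}=L^{p,q}_{1^-}+\theta\overline L^{p+1,q-1}$.

For the second inclusion, note that $e>w+1-2\alpha$. Let $l$ be the largest integer less than $\alpha$. If $p>l$, then $q+1-\alpha\le w+1-2\alpha<e$, and the first inclusion suffices.

Let $p\le l$, and consider $x=\theta^jy$ with $y\in L_{1^-}^{p+j,q-j}$. If $p+j<l$, then $x\in L_0$ by Lemma~\ref{lem:key}. Otherwise $x=\theta^{l-p}z$ with $z\in\overline L^{l,w-l}$. By the first inclusion $t^ez\in L_a^{l,w-l}$, where
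\[
a=(w-l+1-\alpha-e)_+<\alpha-l\le1 .
\]
Lemma~\ref{lem:key} gives $t^ex=\theta^{l-p}(t^ez)\in L_0$, so $x\in L_e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:system}}
Let $\overline\sE_q$ be the reflexive sheaf which agrees with $\sE^0_q$ outside $D_f$ and has stalk $\overline L^{w-q,q}(\sO_X)$ at the generic point of each component $P$. These stalks are stable under $\theta_{\partial_t}$ by construction. They are stable under the $\theta_{\partial_{s_i}}$ by \eqref{eq:log}, since the Higgs operators commute. So the Higgs field has no poles in codimension one, and by reflexivity it has none at all.

By \eqref{eq:intrinsic}, $\overline\sE$ is the smallest reflexive system without poles containing the local sections that satisfy $v_P>-1$ for all $P\subseteq D_f$ and are regular elsewhere. This description gives independence of the coordinates, functoriality, and compatibility with restriction. The inclusions follow from $L_0\subseteq L_{1^-}$ and Proposition~\ref{prop:poles}. Finally, for $w=n$ we have $\overline L^{n,0}=H^0(Y_R,\omega_{Y/B})$. If $X$ has rational singularities, this is the stalk of $f_*\omega_{X/B}$. \qed

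\subsection{The average pole order}
Assume that $\alpha_P\ge1$, so that $n\delta_P=n+2-2\alpha_P$. For $0\le k\le n$ put
\[
a_k(P)=\min\{(k+1-\alpha_P)_+,\ n\delta_P\}.
\]
By Proposition~\ref{prop:poles}, for every line bundle $\sN$,
\begin{equation}\label{eq:ak}
\theta^kL_{1^-}^{n,0}(\sN)\subseteq L^{n-k,k}_{a_k(P)}(\sN).
\end{equation}

\begin{lemma}\label{lem:average}
For $0\le l\le n$ we have $\sum_{k=0}^l\big(a_k(P)-k\delta_P\big)\le0$.
\end{lemma}

\begin{proof}
The numbers $k+1-\alpha_P$ and $n-k+1-\alpha_P$ add up to $n\delta_P$. Hence so do $a_k$ and $a_{n-k}$, which are their nearest points in $[0,n\delta_P]$. So $c_k=a_k-k\delta_P$ satisfies $c_{n-k}=-c_k$. Moreover
\[
k+1-\alpha_P-k\delta_P=(1-\delta_P)(k-\tfrac n2),
\]
so $c_k\le0$ for $k\le n/2$. Each partial sum is therefore a sum of nonpositive terms, after cancelling opposite ones.
\end{proof}

\section{Positivity of direct image sheaves and the fractional boundary}

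We first prove Theorem~\ref{thm:arakelov} under the first of its two hypotheses.

\begin{proposition}\label{prop:arakelov}
In the setting of Theorem~\ref{thm:arakelov}, if $K_B+\Delta$ is pseudo-effective, then so is $\frac n2(K_B+\Delta)-\lambda(W)$.
\end{proposition}

We recall an elementary fact. Let $A\neq0$ be a graded quotient of a polynomial ring in $\xi_1,\dots,\xi_d$ over a field, vanishing in degrees greater than $n$. The standard monomials for any term order give a basis $\{\xi^\nu\}_{\nu\in\Lambda}$ of $A$ which is closed under division. Hence, for each $i$,
\begin{equation}\label{eq:segments}
\text{$\Lambda$ is a disjoint union of segments $\{\nu_i=0,1,\dots,l\}$ with $l\le n$,}
\end{equation}
on each of which the other exponents are constant.

\begin{proof}[Proof of Proposition~\ref{prop:arakelov}]
By \cite{BDPP} it suffices to show that the class has nonnegative degree on each movable curve class $\beta$. We use Harder--Narasimhan filtrations with respect to movable classes. They are compatible with finite Galois covers, reflexive tensor products of semistable sheaves are semistable, and $\mu_{\min}$ is additive under tensor products; see \cite[\S2]{CP19} and \cite{GKP16}.

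\smallskip\noindent\emph{Step 1. The orbifold tangent bundle.}
Let $\gamma:B'\to B$ be a Kawamata cover adapted to $\Delta$, followed by a further Galois Kawamata cover. We choose the latter so that the generic fiber has a model $f':X'\to B'$ which is semistable in codimension one and is the base change of $f$ over the smooth locus. Degrees on $B'$ are taken with respect to $\gamma^*\beta$.

Let $\sT\subseteq\gamma^*T_B$ be the orbifold tangent bundle of $(B,\Delta)$. Over the generic point of a component $\{t=0\}$ of $\Delta$ with coefficient $\delta$, it has the frame
\begin{equation}\label{eq:frame}
\xi_1=t^\delta\partial_t,\quad\xi_2=\partial_{s_2},\quad\dots,\quad\xi_d=\partial_{s_d}.
\end{equation}
Here $t^\delta$ stands for a function on $B'$ of that order. Thus $c_1(\sT)=-\gamma^*(K_B+\Delta)$. As $K_B+\Delta$ is pseudo-effective, every quotient of $\sT^*$ has nonnegative degree by \cite[Theorem 1.3]{CP19}. So all Harder--Narasimhan slopes of $\sT$ are nonpositive.

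Let $\sW$ be the maximal destabilizing subsheaf of $(f'_*\omega^m_{X'/B'})^{**}$, and let $\mu$ be its slope. Since $\deg\gamma^*\lambda(W)\le\mu/m$, it is enough to prove that
\begin{equation}\label{eq:goal}
\frac\mu m+\frac n2\deg\sT\le0 .
\end{equation}

\smallskip\noindent\emph{Step 2. The bundle of lines in $\sW$.}
Let $B^\circ\subseteq B'$ be the locus where $\sW$ is locally free. Its complement has codimension at least two. Let $p:S^\circ\to B^\circ$ be the bundle of lines in $\sW$, with tautological subbundle $\sO(-1)\subseteq p^*\sW$. Let $S$ be a smooth projective compactification of $S^\circ$ on which $p$ extends to a morphism to $B'$.

If a line bundle on $S$ restricts to $p^*\mathscr H\otimes\sO(k)$ on $S^\circ$, define its degree to be $\deg\mathscr H-k\mu$. Its direct image on $B^\circ$ is either zero or $\mathscr H\otimes\Sym^k\sW^*$. The latter is semistable, and its slope is this degree. So effective divisors have nonnegative degree, and hence so do pseudo-effective ones. Divisors disjoint from $S^\circ$ have degree zero, and $\deg\sO(-1)=\mu$.

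\smallskip\noindent\emph{Step 3. The cyclic cover.}
Put $\bK=\bC(S)$. A nonzero rational section $\sigma$ of $\sO(-1)$ is an $m$-canonical form on $X_\bK$. Take an $m$-th root of $\sigma$ and resolve a component of the resulting cover. We obtain a generically finite morphism $h:Z\to X_\bK$, with $Z$ smooth and projective over $\bK$, and a section $u\in H^0(Z,h^*\omega_{X_\bK})$ with $u^m=h^*\sigma$. Let $\Phi$ be the composition
\[
\Sym(T_B\otimes\bK)\xrightarrow{\ \kappa\ }\bigoplus_qH^q\big(X_\bK,\Omega^{n-q}_{X_\bK}\otimes\omega_{X_\bK}^{-1}\big)\xrightarrow{\ u\cdot h^*\ }\bigoplus_qH^q(Z,\Omega_Z^{n-q}).
\]
The first map is given by products of Kodaira--Spencer classes, through $\bigwedge^qT=\Omega^{n-q}\otimes\omega^{-1}$.

The operation $u\cdot h^*$ maps the Koszul filtration on the absolute forms of $X_\bK$, twisted by $\omega^{-1}$, to that of $Z$. So it commutes with the connecting maps. That is, $\theta_\xi\Phi(x)=\pm\Phi(\bar\xi x)$ for homogeneous $x$, where $\bar\xi\in T_B\otimes\bK$ is the image of the derivation $\xi$. Every element of $T_B\otimes\bK$ is such an image. Hence $\ker\Phi$ is a homogeneous ideal, and the image of $\Phi$ is graded and stable under the Higgs field.

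It follows that $\sG=\Phi(\Sym p^*\sT)$ is a torsion-free graded quotient algebra of $\Sym p^*\sT$, vanishing in degrees greater than $n$. Its rank $\rho$ is positive, because $\Phi(1)=u$.

\smallskip\noindent\emph{Step 4. An upper bound for $\deg\det\sG$.}
Let $Q$ be a prime divisor meeting $S^\circ$. It maps onto $B'$ or onto a prime divisor of $B'$. We claim that a generator $\eta_Q$ of $\det\sG$ at $Q$ satisfies
\begin{equation}\label{eq:local}
v_Q(\eta_Q)\ge\frac\rho m\ord_Q(\sigma),
\end{equation}
where $\ord_Q(\sigma)$ is measured in $\sO(-1)$. Choose a local frame $\xi_1,\dots,\xi_d$ of $\sT$. There are two cases.

(a) Suppose that $Q$ does not lie over a component $P$ of $D_f$ with $\alpha_P>1$. Put $Y=X'$ and $\sM=\omega_{X'/B'}$. Over the image of the generic point of $Q$, either $f$ is smooth, or $\delta_P=1$ and $\sT$ is the logarithmic tangent bundle of $B'$. Either way the classes $\kappa(\xi_i)$ extend to the relative logarithmic tangent bundle of $Y$. So $\kappa(\xi^\nu)$ extends to a class with values in $\Omega^{n-|\nu|}_{Y/B'}(\log)\otimes\sM^{-1}$. Put $c_k=0$ for all $k$.

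(b) Suppose that $Q$ lies over $P$ with $\alpha_P>1$. Use the frame \eqref{eq:frame} and the model $\pi:Y\to X$ of Section~\ref{sec:lattices}, and put $\sM=\pi^*\omega_{X/B}$. Over $P$ the variety $X$ is Gorenstein and canonical, so $1\in L^{n,0}_{1^-}(\omega_{X/B}^{-1})$. By \eqref{eq:ak} and \eqref{eq:log},
\[
\kappa\big(\partial_t^{\nu_1}\partial_{s_2}^{\nu_2}\cdots\partial_{s_d}^{\nu_d}\big)\in L_{a_{\nu_1}(P)}(\omega_{X/B}^{-1}).
\]
Put $c_k=(a_k(P)-k\delta_P)\ord_Q(t)$.

In both cases, sections of $\sW$ are regular sections of $\sM^m$; in case (b) this follows from \eqref{eq:bc}. Write $\sigma=\phi\sigma_0$, where $\phi\in\bK$ and $\sigma_0$ generates $\sO(-1)$ at $Q$. Pass to a finite extension of $\sO_{S,Q}$ whose fraction field contains $\phi^{1/m}$, and over which $Z$ has a semistable model $Z'$ mapping to $Y$. Since $Z'$ is normal, $u/\phi^{1/m}$ is a regular section of the pull-back of $\sM$. Relative logarithmic forms on $Y$ pull back to relative logarithmic forms on $Z'$. In case (b), the pull-back of $\fl{aF}$ is at most $a\operatorname{div}(t)$, and $\delta\ge\delta_P$. So in both cases
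\[
v_Q\big(\Phi(\xi^\nu)\big)\ge\tfrac1m\ord_Q(\sigma)-c_{\nu_1}.
\]

The algebra $\sG_Q$ is a free $\sO_{S,Q}$-module. Choose a monomial basis $\Lambda$ as in \eqref{eq:segments} of its reduction modulo the maximal ideal. By Nakayama's lemma, $\bigwedge_{\nu\in\Lambda}\Phi(\xi^\nu)$ generates $\det\sG$ at $Q$. By \eqref{eq:segments} and Lemma~\ref{lem:average}, $\sum_{\nu\in\Lambda}c_{\nu_1}\le0$. This proves \eqref{eq:local}.

Now let $\eta$ be a nonzero rational section of $\det\sG$. By \eqref{eq:local}, on $S^\circ$ we have
\[
\sum_Q v_Q(\eta)Q\ \ge\ \operatorname{div}(\eta)+\tfrac\rho m\operatorname{div}(\sigma).
\]
Lemma~\ref{lem:neg} and Step 2 give
\begin{equation}\label{eq:upper}
\deg\det\sG+\tfrac\rho m\,\mu\le0 .
\end{equation}

\smallskip\noindent\emph{Step 5. A lower bound for $\deg\det\sG$.}
Let now $\xi_1,\dots,\xi_d$ be a basis of the generic fiber of $\sT$ adapted to its Harder--Narasimhan filtration. Let $\sT_i$ be the smallest step containing $\xi_i$, and put $\mu_i=\mu_{\min}(\sT_i)$. Then $\mu_i\le0$ and $\sum\mu_i=\deg\sT$.

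Choose a monomial basis $\Lambda$ as in \eqref{eq:segments} of the generic fiber of $\sG$, and let $\mathscr A=\bigotimes_{\nu\in\Lambda}\bigotimes_i\sT_i^{\otimes\nu_i}$. Multiplication followed by the exterior product gives a nonzero map $p^*\mathscr A\to\det\sG$. By adjunction we get a nonzero map from $\mathscr A$ to the direct image of $\det\sG$ on $B^\circ$. By Step 2 this direct image is semistable of slope $\deg\det\sG$. Since \eqref{eq:segments} gives $\sum_{\nu\in\Lambda}\nu_i\le n\rho/2$, we obtain
\[
\deg\det\sG\ \ge\ \mu_{\min}(\mathscr A^{**})=\sum_i\mu_i\sum_{\nu\in\Lambda}\nu_i\ \ge\ \frac{n\rho}2\deg\sT .
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:arakelov}]
It remains to treat the case where $\lambda(W)$ is big. Choose a general very ample divisor $A$ such that $K_B+\Delta+A$ is ample. Let $s_0\in[0,1)$ be the least $s\ge0$ for which $K_B+\Delta+sA$ is pseudo-effective. Apply Proposition~\ref{prop:arakelov} to $\Delta+sA$ for rational $s$ decreasing to $s_0$. In the limit, $\frac n2(K_B+\Delta+s_0A)-\lambda(W)$ is pseudo-effective. So $K_B+\Delta+s_0A$ is big, which forces $s_0=0$.
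\end{proof}

Now let $f$ be an admissible family over a projective base, with no assumption on $D_f$. Let $g:\widehat B\to B$ be a log resolution of $(B,D_f)$ with reduced exceptional divisor $\Gamma$. Resolving the main component of the base change over $\Gamma$ gives an admissible family $\widehat f$ over $\widehat B$, with $\Delta_{\widehat f}\le g^{-1}_*\Delta_f+\Gamma$. Its class $\widehat\lambda_m$ satisfies $g_*\widehat\lambda_m=\lambda_m$. Applying Theorem~\ref{thm:arakelov} on $\widehat B$ and pushing forward, we find:
\begin{equation}\label{eq:nonsnc}
\text{if $\widehat\lambda_m$ is big, then $\lambda_m$ is big and $\tfrac n2(K_B+\Delta_f)-\lambda_m$ is pseudo-effective.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:viehweg}]
By \cite[Theorem 1.1]{Kaw85}, a family of maximal variation whose geometric generic fiber has a good minimal model has big $\det f_*\omega^m_{X/B}$ for some $m$. Applied to a semistable reduction of $\widehat f$, this shows that $\widehat\lambda_m$ is big. Now use \eqref{eq:nonsnc}.
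\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Fact~\ref{fact:KS}, every dominant base change of $f$ to a smooth variety has canonical total space. So the classes $\lambda_m$ and $\widehat\lambda_m$ of $\widetilde f$ are the normalized first Chern classes of the $m$-canonical direct images of $f$ and of $X\times_B\widehat B\to\widehat B$, respectively.

Let $f^r:X^r\to B$ be the fiber power with $r=r_m$. It is flat and Gorenstein, so $f^r_*\omega^m_{X^r/B}$ is reflexive and contains $\det f_*\omega^m_{X/B}$. This inclusion is a section of a line bundle on $X^r$. Pulling it back to $X^r\times_B\widehat B$ gives a nonzero map from $g^*\det f_*\omega^m_{X/B}$ to the corresponding determinant on $\widehat B$. Thus $\widehat\lambda_m-g^*\lambda_m$ is $\bQ$-effective.

The hypothesis says that $\lambda_m-\frac n2\sum_{P\subseteq D}\delta_PP$ is big. So $\lambda_m$ and $\widehat\lambda_m$ are big. By \eqref{eq:nonsnc},
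\[
\frac n2\Big(K_B+\sum_{P\subseteq D'}\delta_PP\Big)=\Big(\frac n2(K_B+\Delta_{\widetilde f})-\lambda_m\Big)+\Big(\lambda_m-\frac n2\sum_{P\subseteq D}\delta_PP\Big)
\]
is the sum of a pseudo-effective class and a big class.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We have $\deg(K_{\bP^1}+\Delta_f)=-2+s/n$, so (ii) follows from Theorem~\ref{thm:viehweg}. If $\kappa(X)\ge0$, then $\sO(2m)\subseteq f_*\omega^m_{X/\bP^1}$ for some $m$. By \eqref{eq:bc}, the corresponding $W$ has $\deg\lambda(W)\ge2$. Theorem~\ref{thm:arakelov} gives $2\le-n+s/2$, which is (i).

Let $\phi$ be a polynomial as in the last assertion, with $s$ critical values, and put $n=N-1$. The closures in $\bP^N$ of the fibers $\{\phi=t\}$ form a family over $\bA^1$ with smooth total space and $s$ Lefschetz degenerations. Complete it to a family over $\bP^1$ with smooth total space. The form $\omega=dx_1\wedge\dots\wedge dx_N/d\phi$ is a regular relative form over $\bA^1$. The substitution $t=\tau^{-d}$, $x=y/\tau$ makes the family smooth at $\tau=0$, and shows that $v_\infty(\omega)=1-N/d>\frac12$. Theorem~\ref{thm:arakelov} gives $\frac12<\frac n2(-1+s/n)$, that is, $s>N$. Chmutov's polynomial $\sum_iT_d(x_i)$, with $T_d$ the Chebyshev polynomial, has exactly $N+1$ critical values.
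\end{proof}

\section{Appendix: Families attaining the bounds}

We prove Theorem~\ref{thm:sharp}. Put $b=2\alpha\ge2$ and $e=n+2-b\ge1$. The family is a compactification of
\[
t=u_1^2+\dots+u_b^2\qquad\text{on}\qquad u_1\cdots u_b=z_1\cdots z_e,\quad z_j=x_j+x_j^{-1}.
\]
It is modelled on Givental's mirror of an intersection of $e$ quadrics.

\subsection{Construction}
Let $T$ be the torus $\{\prod u_i=\prod z_j\}$, of dimension $n+1$. Consider its closure in $\bP^b\times(\bP^1)^e$, where $\bP^b$ has homogeneous coordinates $u_0,\dots,u_b$. Over $u_0\ne0$, its torus-invariant affine charts are
\[
\prod_iu_i\prod_{j\notin J}z_j^{-1}=\prod_{j\in J}z_j .
\]
For $J\neq\emptyset$ this is the toric variety of the cone over a product of two simplices, and for $J=\emptyset$ it is $T$. On each boundary divisor of such a chart some $z_j$ vanishes, and $\operatorname{div}(u_1\cdots u_b)$ is reduced.

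Every triangulation of a product of two simplices without new vertices is unimodular \cite[\S6.2]{DRS}. So there is a smooth projective toric variety $\overline T\to\bP^b\times(\bP^1)^e$, with torus $T$, which is a small resolution of the closure over $u_0\ne0$. Let $V\to\overline T$ be the pull-back of the double covers $z_j=x_j+x_j^{-1}$, which are branched at $z_j=\pm2$.

Up to multiples, the characters $u_i/u_0$ and $z_j$ satisfy just one multiplicative relation, and it involves all of $u_0,\dots,u_b,z_1,\dots,z_e$. Independent characters that are invertible on a torus orbit define a submersion on that orbit. Hence the divisors $z_j=\pm2$ are transversal to each other and to all orbits. So $V$ is smooth, and the preimage of the toric boundary is snc. Also $V$ is irreducible, since $T\to(\bC^*)^e$ has connected fibers.

For the same reason, the preimage in $V$ of an orbit of $\overline T$ maps submersively to the corresponding torus orbit of $\bP^b$. The only exceptions are the points where all $u_i\neq0$ and all $z_j=\pm2$.

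Let $X^\circ\subset V\times\bA^1$ be defined by $q_t=\sum_{i\ge1}u_i^2-tu_0^2=0$. The quadric $q_t$ is transversal to every torus orbit of $\bP^b$, except for $t=0$ at the point $u_1=\dots=u_b=0$. So the fibers of $X^\circ\to\bA^1$ are smooth along the base locus $u_0=0$, and $X^\circ$ is smooth. The critical points are of two kinds.
\begin{enumerate}
\item[(1)] Points with $t=0$ and $u_1=\dots=u_b=0$. In suitable analytic coordinates the $u_i$ are squarefree monomials in disjoint sets of variables. Each $u_i^2$ has minimal exponent $\frac12$, so $\alpha_0=b/2=\alpha$.
\item[(2)] Points with $x_j=\pm1$ and $u_1^2=\dots=u_b^2\neq0$, where $(t/b)^b=4^e$. In local coordinates $x_j,y_i$ with $\sum y_i=0$, we have $\log t=\frac2b\sum\log z_j+\log\sum\exp(2y_i)$. So these critical points are nondegenerate. They lie in $b$ fibers.
\end{enumerate}

Extend $X^\circ$ to $f:X\to\bP^1$, with $X$ smooth and dominating $V$, and with snc fiber at $\infty$. The fibers over $\bA^1$ are reduced. So the Stein factorization is \'etale over $\bA^1$, hence trivial. Thus $f$ is an admissible family, and
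\begin{equation}\label{eq:sumdelta}
\sum_{P\neq\infty}\delta_P=\frac en+\frac bn=\frac{n+2}n .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:sharp}}
In the affine coordinates $u_0=1$, let
\[
\Omega=\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_b}{u_b}\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_e}{x_e}.
\]
This is $\prod_jz_j/(x_j-x_j^{-1})$ times the pull-back of the invariant volume form of $T$. So it is a logarithmic form on $V$, without poles along divisors on which some $z_j$ vanishes. Its poles therefore lie in $u_0=0$, and
\[
\omega=\Omega/dt=\pm\Res(u_0^2\,\Omega/q_t)
\]
is a regular relative form over $\bA^1$. The pull-back of $\Omega$ to $X$ has at most simple poles. So $t\omega=\Omega/d\log t$ is a relative logarithmic form near $\infty$.

Thus $v_\infty(\omega)\ge1$. For $P\ne\infty$ we have $v_P(\omega)\ge0$ by \eqref{eq:bc}. The line $W$ spanned by $\omega$ therefore has $\deg\lambda(W)\ge1$. By Theorem~\ref{thm:arakelov} and \eqref{eq:sumdelta},
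\[
1\le\deg\lambda(W)\le\frac n2\deg(K_{\bP^1}+\Delta_f)\le\frac n2\Big(-2+1+\frac{n+2}n\Big)=1 .
\]
This proves (i).

Let $\theta=\theta_{\partial_t}$, and let $l\le n$ be maximal with $\theta^l\omega\ne0$. Since $t\partial_t$ is logarithmic at $\infty$, we have $v_\infty(\theta^k\omega)\ge1+k$. At the finite singular fibers, $v_P(\theta^k\omega)\ge-a_k(P)$ by \eqref{eq:ak}. Apply Lemma~\ref{lem:neg} to the span of $\omega,\dots,\theta^l\omega$. Using Lemma~\ref{lem:average} and \eqref{eq:sumdelta}, we get
\[
0\ \ge\ \sum_{k=0}^l\sum_Pv_P(\theta^k\omega)\ \ge\ \sum_{k=0}^l\Big(1+k-\frac{n+2}n\,k\Big)=(l+1)\Big(1-\frac ln\Big).
\]
Hence $l=n$, and all the estimates are equalities. In particular $v_0(\theta^n\omega)=-a_n(0)=-e$. Any system without poles that contains $f_*\omega_{X/\bP^1}$ contains $\theta^n\omega$ near $0$. This proves (ii). \qed

\begin{remark}
For Lefschetz degenerations, equality in Theorem~\ref{thm:arakelov} also occurs for the full direct image and for all $m$. The Dwork pencil $\sum_{i=0}^{n+1}x_i^{n+2}=(n+2)t\prod x_i$ has $n+2$ Lefschetz degenerations and one normal crossing fiber, and $\omega_{X/\bP^1}=f^*\sO(1)$. So $\deg\lambda_m=1=\frac n2\deg(K_{\bP^1}+\Delta_f)$.
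\end{remark}

\end{document}
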